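# A short proof of Bondal's theorem for realized triangulated categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzin proved that a realized triangulated category of finite type with a full strong exceptional sequence is equivalent to the bounded derived category of the endomorphism algebra of the sequence. We give a self-contained proof from two elementary lemmas, each applied twice. The first rests on the fact that coning off a nonzero map from a member of the sequence lowers a dimension vector. The second is the usual five-lemma dévissage.

## 1. Introduction

### Definitions

Let $\mathbb K$ be a field. Subcategories are full and closed under isomorphism, and "triangle" means distinguished triangle. We write
$$\operatorname{Hom}^*(X,Y)=\bigoplus_{m\in\mathbb Z}\operatorname{Hom}(X,Y[m]).$$

Let $S$ be a class of objects in a triangulated category $\mathcal T$.

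- $S^\perp$ consists of the objects $Y$ with $\operatorname{Hom}(X,Y)=0$ for all $X\in S$.
- $\overline S$ is the smallest subcategory that contains $0$ and $S$ and is closed under extensions.
- $S$ *generates* $\mathcal T$ if no proper triangulated subcategory contains $S$.

By the long exact Hom sequences, $S^\perp$ is closed under extensions and $\overline S^{\perp}=S^\perp$.

A sequence $E_1,\dots,E_n$ in a $\mathbb K$-linear triangulated category is *exceptional* if $\operatorname{Hom}^*(E_i,E_i)$ is one-dimensional for all $i$ and $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$. It is *strong* if $\operatorname{Hom}(E_i,E_j[m])=0$ for all $i,j$ and all $m\ne0$. It is *full* if it generates the category.

A *t-structure* on $\mathcal T$ is a subcategory $\mathcal U$ with $\mathcal U[1]\subseteq\mathcal U$ such that every object $X$ lies in a triangle $U\to X\to Y\to U[1]$ with $U\in\mathcal U$ and $Y\in\mathcal U^\perp$. It is *bounded* if every $X$ satisfies
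$$X[r]\in\mathcal U\quad\text{and}\quad X[-r]\in\mathcal U^\perp\qquad\text{for all }r\gg0. \tag{1}$$
Its *heart* $\mathcal H=\mathcal U\cap(\mathcal U^\perp[1])$ is abelian [2, Théorème 1.3.6]. A *realization functor* is an exact functor $D^b(\mathcal H)\to\mathcal T$ that restricts to the inclusion on $\mathcal H$.

Following [10], we call $\mathcal T$ *realized* if every bounded t-structure on every triangulated subcategory of $\mathcal T$ has a realization functor.

### The theorem

**Theorem** (Lorenzin [10, Theorem 5.6]). *Let $\mathcal T$ be a realized $\mathbb K$-linear triangulated category such that $\operatorname{Hom}^*(X,Y)$ is finite-dimensional for all $X,Y$. Let $E_1,\dots,E_n$ be a full strong exceptional sequence in $\mathcal T$, and put $E=\bigoplus_iE_i$ and $A=\operatorname{End}(E)$. Then there is an exact equivalence*
$$\mathcal T\simeq D^b(\operatorname{mod}A),$$
*where $\operatorname{mod}A$ is the category of finite-dimensional right $A$-modules.*

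### Previous work

Bondal [4, Theorem 6.2] proved this for derived categories of coherent sheaves. For algebraic triangulated categories it follows from Keller's tilting theorem [8]; see Orlov [12, Corollary 1.9].

The only proof I know for realized categories is Lorenzin's. It is an induction on $n$ that constructs a new heart and a new equivalence at each stage. It uses:

- a gluing theorem for compatible t-structures;
- Hubery's theorem on hereditary hearts [7], for the case $n=2$;
- filtrations of quiver representations;
- a comparison, by nested inductions, of the Yoneda Ext groups of the heart with the Hom groups of $\mathcal T$;
- a criterion for a realization functor to be an equivalence [5];
- the Keller–Orlov theorem.

### What is new

The contribution is the proof below, which uses none of these six ingredients. Its main point is that **any bounded heart containing all the $E_i$ will do, and nothing further about that heart needs to be known.** We neither identify the heart nor compute its Ext groups. Instead we apply the realization functor only to complexes whose terms are direct sums of the $E_i$. In the homotopy category of such complexes, the Hom groups between shifts of the $E_i$ are evident.

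One descent argument, Lemma 1, supplies such a heart. The same lemma shows that the projective modules generate $D^b(\operatorname{mod}A)$, so no structure theory of $A$ is needed either. Beyond the definitions, we use only the axioms of a triangulated category and the first properties of homotopy and derived categories. The proof also needs just one realization functor, for one explicit heart in $\mathcal T$ itself.

The tools have classical sources. The t-structure of Step 1 is known: Bezrukavnikov [3, Proposition 2] obtains it from admissibility, dual exceptional sequences and the gluing theorem of [2]. Lemma 1 replaces that construction. Killing maps by taking cones is the idea behind Bondal's mutations [4] and Ringel's universal extensions [13]; see [11] for a related result in triangulated categories. Lemma 2 is due to Beilinson [1]. Comparing two categories through a homotopy category goes back to Beilinson [1], Happel [6] and Keller–Vossieck [9]. Both lemmas are proved here.

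## 2. Two lemmas

**Lemma 1.** *Let $E_1,\dots,E_n$ be an exceptional sequence in a $\mathbb K$-linear triangulated category, with $\operatorname{Hom}^*(E_i,X)$ finite-dimensional for all $i$ and all $X$. Let $S$ be any set of objects of the form $E_i[m]$. Then every object $X$ lies in a triangle*
$$U\to X\to Y\to U[1]\qquad\text{with } U\in\overline S,\quad Y\in S^\perp.$$

*Proof.* Put $d_j(X)=\dim\operatorname{Hom}^*(E_j,X)$. We use induction on $(d_n(X),\dots,d_1(X))\in\mathbb N^n$ in the lexicographic order, which is a well-order.

If $X\in S^\perp$, take $U=0$. Otherwise there is a triangle
$$E_i[m]\xrightarrow{\,f\,}X\to X'\to E_i[m+1]$$
with $E_i[m]\in S$ and $f\ne0$. Apply $\operatorname{Hom}^*(E_j,-)$ to it.

- For $j>i$ we have $\operatorname{Hom}^*(E_j,E_i[m])=0$, so $d_j(X')=d_j(X)$.
- For $j=i$, the space $\operatorname{Hom}^*(E_i,E_i[m])$ is spanned by the identity, which $f_*$ sends to $f[-m]\neq0$. Hence $f_*$ is injective with cokernel $\operatorname{Hom}^*(E_i,X')$, and $d_i(X')=d_i(X)-1$.

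So the induction hypothesis applies to $X'$. It gives a triangle $U'\to X'\to Y\to U'[1]$ with $U'\in\overline S$ and $Y\in S^\perp$. Complete the composite $X\to X'\to Y$ to a triangle $U\to X\to Y\to U[1]$. The octahedral axiom gives a triangle $E_i[m]\to U\to U'\to E_i[m+1]$, so $U\in\overline S$. ∎

**Lemma 2.** *Let $F\colon\mathcal C\to\mathcal D$ be an exact functor. Suppose that $S$ generates $\mathcal C$, that $F(S)$ generates $\mathcal D$, and that*
$$F\colon\operatorname{Hom}^*(X,Y)\to\operatorname{Hom}^*(FX,FY)$$
*is bijective for all $X,Y\in S$. Then $F$ is an equivalence.*

*Proof.* Fix either variable. By the five lemma, the values of the other variable for which the map is bijective form a triangulated subcategory. So the map is bijective for $X\in S$ and all $Y$, and then for all $X$ and $Y$. Thus $F$ is fully faithful. Its essential image is therefore closed under shifts and cones. Since it contains $F(S)$, it is all of $\mathcal D$. ∎

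## 3. Proof of the theorem

Let $\mathcal P\subseteq\mathcal T$ consist of the finite direct sums of copies of the $E_i$, and let $K^b(\mathcal P)$ be the homotopy category of bounded complexes over $\mathcal P$. A bounded complex is an iterated extension of shifts of its terms, so the $E_i$, placed in degree $0$, generate $K^b(\mathcal P)$. Moreover,
$$\operatorname{Hom}^*_{K^b(\mathcal P)}(E_i,E_j)=\operatorname{Hom}_{\mathcal T}(E_i,E_j),\quad\text{concentrated in degree }0. \tag{2}$$
We shall construct exact equivalences
$$\mathcal T\xleftarrow{\ F\ }K^b(\mathcal P)\xrightarrow{\ G\ }D^b(\operatorname{mod}A).$$

**Step 1: a bounded heart containing $\mathcal P$.** In $\mathcal T$, put
$$S=\{E_i[m]:1\le i\le n,\ m\ge0\},\qquad \mathcal U=\overline S.$$
Then $\mathcal U[1]\subseteq\mathcal U$ and $\mathcal U^\perp=S^\perp$, so $\mathcal U$ is a t-structure by Lemma 1.

By definition $E_i[r]\in\mathcal U$ for $r\ge0$, and by strongness $E_i[-r]\in\mathcal U^\perp$ for $r\ge1$. Hence each $E_i$ satisfies (1) and lies in the heart $\mathcal H$. In particular $\mathcal P\subseteq\mathcal H$.

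Since $\mathcal U$ and $\mathcal U^\perp$ are closed under extensions, the objects satisfying (1) form a triangulated subcategory. It contains the $E_i$, so it is $\mathcal T$. Thus the t-structure is bounded.

**Step 2: the equivalence $F$.** As $\mathcal T$ is realized, there is a realization functor $\rho\colon D^b(\mathcal H)\to\mathcal T$. Let $F$ be the composite
$$K^b(\mathcal P)\to K^b(\mathcal H)\to D^b(\mathcal H)\xrightarrow{\ \rho\ }\mathcal T.$$
It is exact and restricts to the inclusion on $\mathcal P$. By (2) and strongness, it is bijective on each $\operatorname{Hom}^*(E_i,E_j)$: in degree $0$ it is the identity, and in all other degrees both sides vanish. The $E_i$ generate $\mathcal T$, so $F$ is an equivalence by Lemma 2.

**Step 3: the equivalence $G$.** Define the exact functor $G$ by applying $\operatorname{Hom}_{\mathcal T}(E,-)\colon\mathcal P\to\operatorname{mod}A$ to each term of a complex. Then $G(E_i)=e_iA$, where $e_i\in A$ is the projector onto $E_i$. Since $e_iA$ is projective, for every $M\in D^b(\operatorname{mod}A)$ we have
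$$\operatorname{Hom}(e_iA,M[m])=H^m(M)\,e_i. \tag{3}$$

In particular, $\operatorname{Hom}^*(e_iA,e_jA)$ is concentrated in degree $0$, where it equals $e_jAe_i=\operatorname{Hom}_{\mathcal T}(E_i,E_j)$. This identification sends $G(f)$ to $f$. By (2), $G$ is bijective on each $\operatorname{Hom}^*(E_i,E_j)$. The same computation shows that $e_1A,\dots,e_nA$ is an exceptional sequence.

By (3), each $\operatorname{Hom}^*(e_iA,M)$ is finite-dimensional. So Lemma 1 applies in $D^b(\operatorname{mod}A)$ to the set $S'$ of all shifts of the $e_iA$. Since $\sum_ie_i=1$, formula (3) also gives $S'^\perp=0$. Hence every object lies in $\overline{S'}$, and the $e_iA$ generate $D^b(\operatorname{mod}A)$. By Lemma 2, $G$ is an equivalence.

The composite $G\circ F^{-1}\colon\mathcal T\to D^b(\operatorname{mod}A)$ is the required exact equivalence. ∎

## 4. Remarks

1. The equivalence sends $E_i$ to the projective module $e_iA$. It is $\mathbb K$-linear whenever $\rho$ is, so the proof also works under the convention that all functors are $\mathbb K$-linear.

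2. The hypothesis "realized" enters only in the first sentence of Step 2. It can be replaced by the existence of a realization functor for the single heart of Step 1. It can also be replaced by the existence of any exact functor $K^b(\mathcal P)\to\mathcal T$ extending the inclusion of $\mathcal P$. We do not address the question, raised in [10], of whether the conclusion holds with no such hypothesis.

3. It makes no difference whether direct summands are allowed in the definition of "full". Suppose the $E_i$ generate $\mathcal T$ as a thick subcategory, and let $S$ be the set of all their shifts. Then $S^\perp=0$, and Lemma 1 gives $\mathcal T=\overline S$.

## References

[1] A. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978), 214–216.

[2] A. A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

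[3] R. Bezrukavnikov, *Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves*, Invent. Math. 166 (2006), 327–357; arXiv:math/0403003.

[4] A. I. Bondal, *Representations of associative algebras and coherent sheaves*, Math. USSR-Izv. 34 (1990), 23–42.

[5] X.-W. Chen, Z. Han, Y. Zhou, *Derived equivalences via HRS-tilting*, Adv. Math. 354 (2019), 106749.

[6] D. Happel, *On the derived category of a finite-dimensional algebra*, Comment. Math. Helv. 62 (1987), 339–389.

[7] A. Hubery, *Characterising the bounded derived category of an hereditary abelian category*, arXiv:1612.06674.

[8] B. Keller, *Derived categories and tilting*, in: Handbook of Tilting Theory, London Math. Soc. Lecture Note Ser. 332, Cambridge Univ. Press, 2007, 49–104.

[9] B. Keller, D. Vossieck, *Sous les catégories dérivées*, C. R. Acad. Sci. Paris Sér. I Math. 305 (1987), 225–228.

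[10] A. Lorenzin, *Compatibility of t-structures in a semiorthogonal decomposition*, Appl. Categ. Structures 30 (2022), doi:10.1007/s10485-022-09672-2; arXiv:2011.01702. Numbering refers to the arXiv version.

[11] O. Mendoza, V. Santiago, *Homological systems in triangulated categories*, arXiv:1304.5295.

[12] D. Orlov, *Smooth and proper noncommutative schemes and gluing of DG categories*, Adv. Math. 302 (2016), 59–105.

[13] C. M. Ringel, *The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences*, Math. Z. 208 (1991), 209–223.
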